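\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{tw}{Theorem}[section]
\newtheorem{wn}[tw]{Corollary}
\newtheorem{lm}[tw]{Lemma}
\newtheorem{prop}[tw]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[tw]{Definition}
\newtheorem{ex}[tw]{Example}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\separator}{\begin{center}***\end{center}}

\title{Rigid ages and homogeneity of Banach spaces\\ above dimension one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the norm of every separable real Banach space has an arbitrarily small perturbation in which no two distinct subspaces of dimension at least two are isometric. Each such subspace, moreover, has no isometries other than $\pm\mathrm{id}$. Thus every separable space can be renormed to be ultrahomogeneous in all dimensions except one, and to be finitely isometrically extensible. Among the applications are answers to two questions of Ferenczi and Rinc\'on-Villamizar. We also find separable infinite-dimensional homomorphism-homogeneous Banach spaces that are retracts of none of the known Fra\"iss\'e spaces.
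\end{abstract}

\tableofcontents

\section{Introduction}

Homogeneous Banach spaces appear to be scarce. The oldest question about them is Mazur's rotation problem, which asks whether a separable space whose isometries act transitively on the unit sphere must be a Hilbert space. Its multidimensional version asks the same about \emph{ultrahomogeneous} spaces, in which every isometry between finite-dimensional subspaces extends to a surjective isometry.

If approximate extensions are allowed, Fra\"iss\'e theory provides further examples: the Gurarii space and, by a theorem of Lusky~\cite{Lusky78}, the spaces $L_p[0,1]$ with $p\ne 4,6,8,\dots$. Ferenczi, Lopez-Abad, Mbombo and Todorcevic~\cite{FLMT} asked whether these are the only separable Fra\"iss\'e spaces. The survey~\cite{CFR} describes this circle of problems.

\separator

Kubi\'s~\cite{Kubis} identified the retracts of a Fra\"iss\'e limit with the objects that are injective for small embeddings. He also showed that such objects are homomorphism-homogeneous in the sense of Cameron and Ne\v set\v ril~\cite{CamNes}. For Banach spaces, the homomorphisms are the linear contractions and the retracts are the $1$-complemented subspaces.

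Extending contractions is a strong requirement, even up to a constant. A space in which all operators on finite-dimensional subspaces extend with a uniform bound is either an $\mathcal L_\infty$-space or a near-Hilbert space of weak type $2$ (see~\cite{CP} and~\cite[Theorem 5.1]{CFM}). Ferenczi and Rinc\'on-Villamizar~\cite{FR} considered the weaker requirement that \emph{isometries} extend to contractions. It follows from ultrahomogeneity and passes to retracts. Their examples come from injective spaces, $c_0$-sums and $L_p$-spaces.

We show that this weaker property says nothing about the isomorphic type of a separable space. Neither does ultrahomogeneity in all dimensions $n\ge2$. The reason is that the norm can be perturbed so that each plane remembers its position in the space (Theorem~\ref{main}).

The closest earlier result we know is Bellenot's theorem~\cite{Bellenot}, extended to nonseparable spaces by Jarosz~\cite{Jarosz}, that there is an equivalent norm whose only \emph{surjective} isometries are $\pm\mathrm{id}$. Marking a unit sphere by points of non-smoothness is Bellenot's idea, and reading a sum $\sum|\phi_k|$ from its corners is classical in the theory of zonoids. The additional ingredient here is a counting argument that works on all planes at once.

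We do not settle Mazur's problem, its multidimensional version, or the classification of Fra\"iss\'e spaces. All three require homogeneity on lines, which our spaces lack. What we prove is that this one-dimensional hypothesis cannot be dropped, and that it cannot be replaced by its $(1+\eps)$-version for any fixed $\eps>0$.

\subsection{Extension properties}

All spaces are real. An \emph{isometry} is a linear isometric embedding, not necessarily onto, and a \emph{plane} is a two-dimensional linear subspace. A norm is \emph{smooth} if it is G\^ateaux differentiable away from the origin.

Following~\cite{FR}, a Banach space $X$ is \emph{finitely isometrically extensible} (FIE) if every isometry from a finite-dimensional subspace of $X$ into $X$ extends to a contraction of $X$. It is \emph{almost} FIE if, for every $\eps>0$, each such isometry has an extension $X\to X$ of norm $\le1+\eps$. We call $X$ \emph{homomorphism-homogeneous} if every contraction from a finite-dimensional subspace of $X$ into $X$ extends to a contraction of $X$.

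\begin{df}
A Banach space $X$ has a \emph{rigid age} if, for every linear subspace $E\subseteq X$ with $\dim E\ge2$, the only isometries $E\to X$ are the inclusion and its negative.
\end{df}

A countable subset $D$ of the unit ball of $X^*$ will be called \emph{rich} if, for every finite-dimensional $W\subseteq X$, the restrictions of members of $D$ to $W$ are dense in some neighbourhood of $0$ in $W^*$. A rich set exists whenever countably many functionals separate the points of $X$: take their rational linear combinations of norm $\le1$. In particular, every separable space has one.

\subsection{Corners of convex functions}

Given a convex function $f\colon X\to\mathbb R$ and $z,y\in X$, put
$$c(f;z,y)=\lim_{t\downarrow0}\frac{f(z+ty)+f(z-ty)-2f(z)}{t}.$$
This is the jump of the derivative of $t\mapsto f(z+ty)$ at $0$. We need four elementary facts.
\begin{enumerate}
\item[(C1)] If $f=\sum_kf_k$ is a pointwise convergent series of nonnegative convex functions, then $c(f;z,y)=\sum_kc(f_k;z,y)$.
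\item[(C2)] If $N$ is a smooth norm and $z\ne0$, then $c(N;z,y)=0$.
\item[(C3)] If $\phi$ is linear, then $c(|\phi|;z,y)$ equals $2|\phi(y)|$ when $\phi(z)=0$, and equals $0$ otherwise.
\item[(C4)] If $N$ is a norm, then $c(N^2;z,y)=2N(z)\,c(N;z,y)$.
\end{enumerate}
The first follows from dominated convergence, since the quotient defining $c$ is nonnegative and nondecreasing in $t$. The others are direct computations.

\section{Main result}

With a sequence $(\phi_j,\psi_j)_{j\ge1}$ of pairs of linear functionals we associate the functionals
\begin{equation}\label{block}
\phi_{j,i}=\phi_j+\frac{i}{j\,4^j}\,\psi_j\qquad(1\le i\le4^j)
\end{equation}
and the seminorms
$$p_j(x)=4^{-j^2}\sum_{i=1}^{4^j}|\phi_{j,i}(x)|.$$
If all $\phi_j,\psi_j$ have norm $\le1$, then $\sum_jp_j(x)\le4\norm x$.

The $j$th block of functionals is designed to have two properties. It has more members than all earlier blocks together, and each of its members outweighs all later blocks together. Precisely,
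\begin{equation}\label{growth}
2\sum_{1\le k<j}4^k<4^j\qquad\text{and}\qquad \sum_{k>j}4^k4^{-k^2}\le2\cdot4^{-j}\,4^{-j^2}.
\end{equation}
So, on another plane, the corners created by this block cannot be imitated by earlier blocks, which are too few, or by later ones, which are too small. The next lemma makes this precise.

\begin{lm}\label{count}
Let $V$ be a Euclidean plane with unit circle $S$. Let $(a_j,b_j)$ and $(a'_j,b'_j)$ be bounded sequences of pairs in $V^*$, and define $a_{j,i}$ and $a'_{j,i}$ as in \eqref{block}. Let $w_j,w'_j\colon S\to[0,\infty)$ be uniformly bounded functions. Assume that, for every $z\in S$,
\begin{equation}\label{equal}
\sum_j4^{-j^2}w_j(z)\sum_{i:\,a_{j,i}(z)=0}|a_{j,i}|
=\sum_j4^{-j^2}w'_j(z)\sum_{i:\,a'_{j,i}(z)=0}|a'_{j,i}|.
\end{equation}
Assume further that $(a_j,b_j,w_j,a'_j,b'_j,w'_j)=(a,b,w,a',b',w')$ for all $j$ in an infinite set $J$, where $a,b$ are linearly independent and $\inf w>0$. Then:
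\begin{enumerate}
\item[(a)] $a'$ is a scalar multiple of $a$.
\item[(b)] If $a'=\lambda a$, $b'=\lambda b$ and $w'=\mu w$ for scalars $\lambda,\mu$, then $|\lambda|\mu=1$.
\end{enumerate}
\end{lm}

\begin{proof}
Fix $j\in J$. Since $a,b$ are independent, the kernels of the functionals $a_{j,i}$ are $4^j$ distinct lines. By \eqref{growth}, fewer than $4^j$ lines are kernels of nonzero functionals $a_{k,l}$ or $a'_{k,l}$ with $k<j$. Hence we can choose $i=i(j)$ and $z_j\in S\cap\ker a_{j,i}$ so that none of these nonzero functionals vanishes at $z_j$.

Evaluate \eqref{equal} at $z_j$. On both sides, the terms with index $k<j$ are zero. By \eqref{growth}, the terms with index $k>j$ add up to $o(4^{-j^2})$. Therefore, as $j\to\infty$ in $J$,
\begin{equation}\label{lead}
w(z_j)\,|a_{j,i(j)}|=w'(z_j)\sum_{l:\,a'_{j,l}(z_j)=0}|a'_{j,l}|+o(1).
\end{equation}
As $a_{j,i(j)}\to a\ne0$, the left-hand side is bounded away from zero for large $j$. So, for large $j\in J$, there is $l(j)$ with $a'_{j,l(j)}(z_j)=0$. We have $a'_{j,l(j)}\to a'$. Any cluster point $z\in S$ of the sequence $(z_j)$ therefore satisfies $a(z)=a'(z)=0$. This gives (a).

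Under the assumptions of (b), the sum in \eqref{lead} equals $|\lambda|\,|a_{j,i(j)}|$. Dividing by the left-hand side and passing to the limit, we get $1=|\lambda|\mu$.
\end{proof}

\begin{lm}\label{linear}
Let $D\subseteq X^*$ be rich, let $\dim V=2$, and let $A,B\colon V\to X$ be linear with $A$ injective. If $\phi\circ B$ is a multiple of $\phi\circ A$ whenever $\phi\in D$ and $\phi\circ A\ne0$, then $B=\lambda A$ for some scalar $\lambda$.
\end{lm}

\begin{proof}
Let $W=A[V]+B[V]$. The determinant $\det(\phi\circ A,\phi\circ B)$ is a polynomial in $\phi\in W^*$. It vanishes on a set dense in a neighbourhood of $0$, so it vanishes identically.

Choose $\phi_1,\phi_2\in W^*$ such that $e_1=\phi_1\circ A$ and $e_2=\phi_2\circ A$ form a basis of $V^*$. Testing the determinant on $\phi_1$, $\phi_2$ and $\phi_1+\phi_2$ gives $\phi_k\circ B=\lambda e_k$ for $k=1,2$, with a common $\lambda$. If $\kappa\circ A=0$, then testing it on $\phi_k+\kappa$ shows that $\kappa\circ B$ is a multiple of both $e_1$ and $e_2$, hence zero. Thus $\phi\circ B=\lambda\,\phi\circ A$ for all $\phi\in W^*$.
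\end{proof}

\begin{tw}\label{main}
Let $(X,\norm\cdot)$ be a separable Banach space and let $\eps>0$. There are $\delta_0>0$ and strictly convex norms $N_\delta$ on $X$, for $0<\delta\le\delta_0$, such that
$$\norm x\le N_\delta(x)\le(1+\eps)\norm x$$
and the following holds. If $E\subseteq X$ is a linear subspace with $\dim E\ge2$ and $U\colon(E,N_\delta)\to(X,N_{\delta'})$ is an isometry, then $\delta=\delta'$ and $U$ is the inclusion or its negative.
\end{tw}

Thus each $(X,N_\delta)$ has a rigid age, and no two of these continuum many spaces have a plane in common up to isometry.

\begin{proof}
We first recall why the given norm may be assumed smooth. Let $(x_n)$ be dense in the unit ball and let $\eta>0$ be small. The formula
$$\Bigl(\norm\phi^2+\eta\sum_n2^{-n}\phi(x_n)^2\Bigr)^{1/2}$$
defines a strictly convex, weak$^*$ lower semicontinuous norm on $X^*$. It is the dual of a smooth norm on $X$, which is as close to $\norm\cdot$ as we wish. After rescaling that norm and decreasing $\eps$, we may assume that $\norm\cdot$ is smooth.

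Fix a rich set $D\subseteq X^*$. Let $(\phi_j,\psi_j)_{j\ge1}$ list all pairs of elements of $D$, each of them infinitely often. Put
$$p=\sum_jp_j,\qquad N_\delta=\norm\cdot+\delta p,\qquad\delta_0=\eps/4.$$
The required inequalities hold. If $x,y$ are linearly independent, some $\phi\in D$ satisfies $\phi(x)>0>\phi(y)$. The same is then true of $\phi_{j,1}$ for all large $j$ with $\phi_j=\phi$. Hence $p(x+y)<p(x)+p(y)$, and $N_\delta$ is strictly convex.

Let $U$ be as in the statement and fix a plane $V\subseteq E$, equipped with any Euclidean structure. Let $A\colon V\to X$ be the inclusion and let $B=U|_V$. Put
$$a_j=\phi_j\circ A,\quad b_j=\psi_j\circ A,\quad a'_j=\phi_j\circ B,\quad b'_j=\psi_j\circ B.$$
Let $z,y$ be an orthonormal basis of $V$. A functional $a\in V^*$ that vanishes at $z$ satisfies $|a(y)|=|a|$. So (C1)--(C3) give
$$c(N_\delta\circ A;z,y)=2\delta\sum_j4^{-j^2}\sum_{i:\,a_{j,i}(z)=0}|a_{j,i}|,$$
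and similarly for $N_{\delta'}\circ B$. Since $N_\delta\circ A=N_{\delta'}\circ B$, condition \eqref{equal} holds with the constant functions $w_j=\delta$ and $w'_j=\delta'$.

Fix $\phi\in D$ with $\phi\circ A\ne0$. As $D$ is rich, there is $\psi\in D$ such that $\phi\circ A$ and $\psi\circ A$ are independent. Lemma~\ref{count}(a), applied to the set
$$J=\{j:(\phi_j,\psi_j)=(\phi,\psi)\},$$
shows that $\phi\circ B$ is a multiple of $\phi\circ A$. By Lemma~\ref{linear}, $B=\lambda A$ for some $\lambda$. Now Lemma~\ref{count}(b) gives $|\lambda|\delta'=\delta$. For $x\in V$ we obtain
$$\norm x+\delta p(x)=N_{\delta'}(\lambda x)=|\lambda|\,\norm x+\delta p(x).$$
Hence $|\lambda|=1$ and $\delta=\delta'$.

Every $x\in E$ lies in a plane of $E$, so $Ux=\pm x$. Thus $E$ is the union of the subspaces $\{x:Ux=x\}$ and $\{x:Ux=-x\}$, and it must equal one of them.
\end{proof}

The rigidity is not confined to linear maps.

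\begin{wn}
Let $X$ carry one of the norms $N_\delta$, and let $C\subseteq X$ be a convex set not contained in a line. Every distance-preserving map $f\colon C\to X$ is a translation or a point reflection.
\end{wn}

\begin{proof}
By strict convexity, $f$ preserves convex combinations, so it extends to an affine map on the affine hull of $C$. The linear part of this map preserves the norm on $C-C$, which is absorbing in its span. Apply Theorem~\ref{main}.
\end{proof}

\subsection{Remarks on dimension one}

Suppose that $X$ has a rigid age and $\dim X\ge2$. For every $n\ge2$, each isometry between $n$-dimensional subspaces of $X$ extends to a surjective isometry. Likewise, the class of finite-dimensional subspaces of $X$ has amalgamations over every member of dimension at least two. On the other hand, the isometry group of $X$ is $\{\pm\mathrm{id}\}$, so $X$ is not almost transitive.

Consequently, a positive solution of the multidimensional Mazur problem must use homogeneity on lines. It must also use it with full precision, as we now show. Recall that a space is \emph{almost transitive} if its surjective isometries have dense orbits on the unit sphere.

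\begin{wn}\label{near}
Let $Z$ be a separable almost transitive Banach space and let $\eps>0$. There is a norm on $Z$, $(1+\eps)$-equivalent to the given one, in which every isometry between finite-dimensional subspaces extends to an automorphism $T$ of $Z$ with $\norm T,\norm{T^{-1}}\le1+\eps$.
\end{wn}

\begin{proof}
Choose $0<\eta<1$ with $(1+\eta)^2/(1-\eta)\le1+\eps$. Let $N$ be a norm from Theorem~\ref{main} with $\norm\cdot\le N\le(1+\eta)\norm\cdot$. Only lines need attention.

Suppose $N(x)=N(y)=1$, and put $u=x/\norm x$ and $v=y/\norm y$. Choose a surjective isometry $g$ of the original norm with $\norm{gu-v}\le\eta$, and a functional $\phi$ with $\norm\phi=\phi(u)=1$. Define
$$Tz=\frac{\norm y}{\norm x}\bigl(gz+\phi(z)(v-gu)\bigr).$$
Then $Tx=y$. With respect to $N$, both $T$ and $T^{-1}$ have norm at most $(1+\eta)^2/(1-\eta)$.
\end{proof}

Lusky~\cite{Lusky79} proved that every separable Banach space is $1$-complemented in a separable almost transitive one. So, for each fixed $\eps$, the spaces in Corollary~\ref{near} contain complemented copies of all separable spaces.

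\subsection{Extensions of the main result}

Separability was used only to find a smooth norm and a rich set. Theorem~\ref{main} therefore holds for every space with a smooth norm whose points are separated by countably many functionals. Some restriction on size is needed. There are only continuum many planes up to isometry, so a space of density greater than the continuum never has a rigid age.

We shall also need a version for sums. Let $X_n$, for $n\ge1$, be separable spaces with smooth norms $\norm\cdot_n$ and rich sets $D_n$. Let $(n_j,\phi_j,\psi_j)_{j\ge1}$ list all triples $(n,\phi,\psi)$ with $\phi,\psi\in D_n$, each of them infinitely often. Define
$$M_n=\norm\cdot_n+\frac1n\sum_{j:\,n_j=n}p_j,\qquad X=\Bigl(\bigoplus_n(X_n,M_n)\Bigr)_{\ell_2}.$$
Note that $\norm\cdot_n\le M_n\le(1+4/n)\norm\cdot_n$. Let $\pi_n\colon X\to X_n$ be the coordinate projections.

\begin{prop}\label{sums}
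Let $E\subseteq X$ be a linear subspace and let $U\colon E\to X$ be an isometry. If $\dim\pi_n[E]\ge2$, then either $\pi_n\circ U=\pi_n$ on $E$ or $\pi_n\circ U=-\pi_n$ on $E$.
\end{prop}

\begin{proof}
Fix a plane $V\subseteq E$ on which $\pi_n$ is injective, and give it a Euclidean structure. Let $A\colon V\to X$ be the inclusion and let $B=U|_V$. Put
$$a_j=\phi_j\circ\pi_{n_j}\circ A,\qquad b_j=\psi_j\circ\pi_{n_j}\circ A,\qquad w_j(z)=\frac{1}{n_j}M_{n_j}(\pi_{n_j}Az).$$
Define $a'_j,b'_j,w'_j$ in the same way, with $B$ in place of $A$.

Let $z,y$ be an orthonormal basis of $V$ and apply (C1)--(C4) to
$$\norm{Ax}^2=\sum_mM_m(\pi_mAx)^2.$$
A summand with $\pi_mAz=0$ contributes nothing, by (C4). We find that $c(\norm{A\,\cdot}^2;z,y)$ is four times the left-hand side of \eqref{equal}. The same computation for $B$ gives the right-hand side, so \eqref{equal} holds.

If $n_j=n$, then $\inf w_j>0$, because $\pi_n\circ A$ is injective. As in the proof of Theorem~\ref{main}, Lemmas~\ref{count}(a) and~\ref{linear} yield $\pi_n\circ B=\lambda\,\pi_n\circ A$. Then $w'_j=|\lambda|w_j$ whenever $n_j=n$, and Lemma~\ref{count}(b) gives $\lambda^2=1$.

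Every $x\in E$ with $\pi_nx\ne0$ lies in such a plane $V$. These vectors are dense in $E$, so $\pi_nUx=\pm\pi_nx$ for all $x\in E$. As before, the sign does not depend on $x$.
\end{proof}

\section{Applications}

\subsection{Finitely isometrically extensible spaces}

\begin{tw}\label{fie}
Every separable Banach space has, for every $\eps>0$, a $(1+\eps)$-equivalent strictly convex norm that is FIE.
\end{tw}

\begin{proof}
Take a norm from Theorem~\ref{main}. An isometry defined on a subspace of dimension at least two extends to $\mathrm{id}$ or $-\mathrm{id}$. An isometry defined on a line extends to a contraction of rank one, by the Hahn--Banach theorem.
\end{proof}

So the dichotomy of~\cite{CP,CFM} has no counterpart for isometries. For instance, there are FIE spaces without the approximation property, and hereditarily indecomposable ones. The theorem also applies to $L_4[0,1]$, although in its usual norm isometries between finite-dimensional subspaces do not extend with any uniform bound~\cite{FLMT}.

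\subsection{Almost isometries}

Two spaces are \emph{almost isometric} if they are $(1+\eps)$-isomorphic for every $\eps>0$. Ferenczi and Rinc\'on-Villamizar~\cite[Sections 3 and 4]{FR} asked whether the classes of FIE and almost FIE spaces are stable under almost isometries, and whether the two classes coincide. The answer to both questions is negative.

\begin{tw}
There are almost isometric Banach spaces $X$ and $Y$, both isomorphic to $\ell_2$, such that $X$ is FIE and $Y$ is not even almost FIE.
\end{tw}

\begin{proof}
Let $F=\ell_4^3$. Kakutani's theorem~\cite{Kakutani} says that a three-dimensional space in which all planes are $1$-complemented is Euclidean. So some plane $P\subseteq F$ is not $1$-complemented. By compactness, there is $\eta>0$ such that every projection of $F$ onto $P$ has norm greater than $1+\eta$.

The space $G=F\oplus_2P$ is smooth. Let $X$ be the space from Proposition~\ref{sums} with $X_n=G$ for all $n$, and let $Y=G\oplus_2X$. Both spaces are isomorphic to $\ell_2$.

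Given $m$, define an isomorphism $X\to Y$ as follows. Keep the coordinates $n<m$ in place, move the $m$th coordinate to the new summand $G$, and shift the remaining coordinates back by one. This map and its inverse have norm at most $1+4/m$. Thus $X$ and $Y$ are almost isometric.

The isometry $(x,0)\mapsto(0,x)$, for $x\in P$, acts inside $G\subseteq Y$. Suppose it has an extension to $Y$ of norm $\le1+\eta$. Restricting the extension to $F$ and projecting onto the summand $P$, we get a projection $F\to P$ of norm $\le1+\eta$, which is impossible. So $Y$ is not almost FIE.

It remains to show that $X$ is FIE. Let $E\subseteq X$ be finite-dimensional, let $U\colon E\to X$ be an isometry, and put
$$I=\{n:\dim\pi_n[E]\ge2\}.$$
By Proposition~\ref{sums}, there are signs $s_n$ with $\pi_n\circ U=s_n\pi_n$ on $E$ for all $n\in I$. Applying the same proposition to $U^{-1}$, we see that $\dim\pi_n[U[E]]\le1$ for $n\notin I$. Hence
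$$H=\Bigl(\bigoplus_{n\notin I}\pi_n[E]\Bigr)_{\ell_2}\qquad\text{and}\qquad H'=\Bigl(\bigoplus_{n\notin I}\pi_n[U[E]]\Bigr)_{\ell_2}$$
are Hilbert spaces.

For $x\in E$, the parts of $x$ and $Ux$ supported on $I$ have equal norms, and therefore so do the remaining parts. Thus
$$(\pi_nx)_{n\notin I}\mapsto(\pi_nUx)_{n\notin I}$$
is a well-defined isometry from a subspace of $H$ into $H'$. It extends to a contraction $W\colon H\to H'$. For $n\notin I$, choose a contractive projection $R_n$ of $(X_n,M_n)$ onto $\pi_n[E]$, which has dimension at most one. The operator
$$x\mapsto\Bigl((s_n\pi_nx)_{n\in I},\ W\bigl((R_n\pi_nx)_{n\notin I}\bigr)\Bigr)$$
is a contraction of $X$ extending $U$.
\end{proof}

The second question needs only classical tools. By Lindenstrauss~\cite[Theorem 6.1]{Lin}, every finite-rank operator into an isometric $L^1$ predual extends to any larger domain with an arbitrarily small increase of the norm. In particular, $C[0,1]$ is almost FIE. The obstruction below, the lack of a continuous selection of Hahn--Banach extensions, also goes back to~\cite{Lin}.

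\begin{ex}
The space $C[0,1]$ is not FIE. Indeed, consider the isometry
$$U(a\cos\pi s+b\sin\pi s)=a\cos2\pi s+b\sin2\pi s$$
between two Euclidean planes. Suppose that $T$ is a contraction extending $U$, and put $\mu_t=T^*\delta_t$ and $f_t(s)=\cos(\pi s-2\pi t)$. Then $\norm{\mu_t}\le1$ and $\mu_t(f_t)=1$.

If $0<t<1/2$, the function $|f_t|$ attains the value $1$ only at $s=2t$, so $\mu_t=\delta_{2t}$. If $1/2<t<1$, it does so only at $s=2t-1$, where $f_t=-1$, so $\mu_t=-\delta_{2t-1}$. Thus the image under $T$ of the constant function $1$ jumps from $1$ to $-1$ at $t=1/2$, a contradiction.
\end{ex}

\subsection{A note on homomorphism-homogeneous spaces}

We return to the extension of all contractions. In the presence of $\ell_1^n$'s, this property forces injectivity. The following is an isometric form of an argument known in the isomorphic setting (compare~\cite{CP}).

\begin{prop}\label{type}
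A homomorphism-homogeneous Banach space $X$ in which $\ell_1$ is finitely representable is an isometric $L^1$ predual. If $X$ is separable, it is a retract of the Gurarii space.
\end{prop}

\begin{proof}
Let $G\subseteq G'$ be finite-dimensional spaces, let $T\colon G\to X$ be a contraction, and let $0<\eps<1$. Choose a contraction $q\colon\ell_1^m\to G'$ such that the image of the unit ball contains $(1-\eps)B_{G'}$.

The space $\ell_1^m$ embeds into $X$ with distortion $\le1+\eps$. So $T\circ q$, defined on $q^{-1}[G]$, extends to an operator $\ell_1^m\to X$ of norm $\le1+\eps$. This operator vanishes on $\ker q$. It therefore induces an extension of $T$ to $G'$ of norm $\le(1+\eps)/(1-\eps)$.

By~\cite[Theorem 6.1]{Lin}, this extension property characterizes isometric $L^1$ preduals. The separable ones are $1$-complemented in the Gurarii space, by Wojtaszczyk's theorem~\cite{Woj} (see also~\cite{Kubis}).
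\end{proof}

It is tempting to guess that Hilbert spaces are the only other infinite-dimensional examples. Hilbert spaces and injective spaces are also the standard examples for the related self-extension property studied in~\cite{GGPR}. The guess is wrong.

We use Dines' theorem~\cite{Dines}: for quadratic forms $\alpha,\beta$ on a real vector space, the set of all pairs $(\alpha(y),\beta(y))$ is a convex cone in $\mathbb R^2$. The dimension of the space is irrelevant, since any two vectors lie in a plane. The consequence drawn from it below is known in optimization as Yuan's lemma~\cite{Yuan}.

\begin{tw}
Let $X=H_1\oplus_\infty\dots\oplus_\infty H_m$, where the $H_i$ are nonzero Hilbert spaces. The following conditions are equivalent.
\begin{enumerate}
\item[(a)] Every bounded operator from a linear subspace of $X$ into $X$ extends to $X$ with the same norm.
\item[(b)] $X$ is homomorphism-homogeneous.
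\item[(c)] Either $m\le2$, or all the $H_i$ are one-dimensional.
\end{enumerate}
\end{tw}

\begin{proof}
(a)$\implies$(b) is trivial.

(b)$\implies$(c) Suppose that $m\ge3$ and $\dim H_1\ge2$. Unit vectors $e_i\in H_i$, for $i=1,2,3$, span a copy $F$ of $\ell_\infty^3$. Let $E=\{x\in F:x_1+x_2+x_3=0\}$ and choose a linear map $T\colon E\to H_1$ with
$$\norm{Tx}^2=\tfrac12(x_1^2+x_2^2+x_3^2).$$
The extreme points of the unit ball of $E$ are the permutations of $(1,-1,0)$, so $T$ is a contraction. By (b), it extends to a contraction $S\colon F\to H_1$.

Averaging $\norm{S(\pm e_1\pm e_2\pm e_3)}^2$ over all signs gives $\sum_i\norm{Se_i}^2\le1$. We compute the same Hilbert--Schmidt norm in an orthonormal basis consisting of two vectors of $E$ and $v=(1,1,1)/\sqrt3$, and get
$$\sum_i\norm{Se_i}^2=1+\norm{Sv}^2.$$
Hence $Sv=0$. But then $S(1,1,-1)=T(\frac23,\frac23,-\frac43)$ has squared norm $4/3$, a contradiction.

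(c)$\implies$(a) The cases $X=\ell_\infty^m$ and $m=1$ are classical, so let $m=2$. It suffices to extend each of the two coordinates of a contraction. Thus, fix a linear subspace $Y\subseteq X$ and a contraction $S$ from $Y$ into a Hilbert space. For $y=(h_1,h_2)\in Y$, put
$$\alpha(y)=\norm{h_1}^2-\norm{Sy}^2,\qquad\beta(y)=\norm{h_2}^2-\norm{Sy}^2.$$
Then $\max\{\alpha,\beta\}\ge0$ on $Y$. So the convex cone given by Dines' theorem misses the open negative quadrant. Separating these two sets, we find $\theta\in[0,1]$ with $\theta\alpha+(1-\theta)\beta\ge0$ on $Y$.

This says that $S$ is contractive with respect to the Hilbert seminorm
$$\rho(h_1,h_2)=\bigl(\theta\norm{h_1}^2+(1-\theta)\norm{h_2}^2\bigr)^{1/2}.$$
In the Hilbert space associated with $\rho$, project orthogonally onto the closure of the image of $Y$. This yields an extension of $S$ to $X$ that is contractive for $\rho$. Since $\rho$ is dominated by the norm of $X$, the extension is a contraction.
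\end{proof}

\begin{wn}
The space $\ell_2\oplus_\infty\ell_2$ is homomorphism-homogeneous. It is a retract neither of the Gurarii space nor of any space $L_p[0,1]$ with $1\le p<\infty$.
\end{wn}

\begin{proof}
The space is not strictly convex, which excludes $1<p<\infty$. The Gurarii space and $L_1[0,1]$ have the Dunford--Pettis property, so neither contains a complemented infinite-dimensional reflexive subspace.
\end{proof}

\separator

We close with two problems that remain open here. The first is whether a space with dense orbits on the unit sphere can have no isometric planes other than those related by its isometry group, and yet differ from the Gurarii space and the spaces $L_p$. Our counting argument does not apply, since each block would come with infinitely many translates. The second is to classify the homomorphism-homogeneous Banach spaces of nontrivial type, which is the case not covered by Proposition~\ref{type}.

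\end{document}
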